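\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\ncl}[1]{\langle\!\langle\, #1 \,\rangle\!\rangle}

\title{A short proof of the Farrell-Jones conjecture for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18F25; Secondary 20E06}

\begin{document}

\begin{abstract}
Gandini and R\"uping proved that the K- and L-theoretic Farrell-Jones
conjecture with finite wreath products passes from the vertex groups to a graph
product. We deduce this in one page from the standard inheritance properties of
the conjecture, without graphs of groups and without the conjecture for
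free-by-cyclic groups.
\end{abstract}

\maketitle

The \emph{K-theoretic Farrell-Jones conjecture with coefficients} for a group
$G$ predicts that the assembly map
\[
H_n^G(E_{\mathcal{VC}yc}G;\mathbf{K}_{\mathcal A})\longrightarrow
H_n^G(\mathrm{pt};\mathbf{K}_{\mathcal A})
\]
is bijective for every $n\in\IZ$ and every additive $G$-category $\mathcal A$.
The L-theoretic conjecture makes the same prediction for
$\mathbf{L}^{\langle-\infty\rangle}_{\mathcal A}$, where $\mathcal A$ now
carries an involution. Write $\calc$ for the class of groups $G$ such that both
conjectures hold for $G\wr F$ whenever $F$ is finite. Applications, among them
the Borel, Kaplansky and Novikov conjectures, are surveyed in \cite{Lu}.

Let $\Gamma$ be a simplicial graph with a group $G_v$ attached to each vertex
$v$, and put $\mathfrak G=(G_v)_{v\in V\Gamma}$. The \emph{graph product}
$\Gamma\mathfrak G$ arises from the free product of the $G_v$ by making $G_u$
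and $G_v$ commute elementwise for each edge $\{u,v\}$. This note gives a simpler
proof of the following theorem, in which no finiteness or countability
assumption is made on the graph or on the groups.

\begin{thm}[Gandini--R\"uping \cite{GR}]\label{main}
If $G_v\in\calc$ for every vertex $v$ of $\Gamma$, then
$\Gamma\mathfrak G\in\calc$.
\end{thm}

The proof in \cite{GR} deletes a vertex and reduces the problem to a free
product of copies of one group, extended by an infinite cyclic group which
permutes the copies. Single orbits are treated first. Most of that paper is then
spent on combining different orbits, by means of balanced graphs of groups. A
shorter proof is due to Huang, Wu and Ye \cite[Corollary~4.5]{HWY}. They add
edges to $\Gamma$ one at a time, show that the resulting surjections have free
kernels, and invoke the conjecture for free-by-cyclic groups with kernel of
possibly infinite rank. This is a deep result, established in \cite{BKW} on the
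basis of \cite{BFW}.

We keep the reduction of \cite{GR}. The new step is to treat all orbits at once:
the group in question is a directed union of groups which are virtually of the
form
\[
(\IZ\times X)*Y,
\]
where $X$ and $Y$ are free products of copies of a vertex group. So there is
nothing to combine, and Lemmas~2.3--2.7 of \cite{GR} need no replacement.

\section{Preliminaries}

We use only the following facts about $\calc$. They are among those taken as the
starting point in \cite{GR}.

\begin{prop}[{\cite[Section~2]{We}}]\label{inh}
\leavevmode
\begin{enumerate}
\item\label{inh:Z} The trivial group and $\IZ$ lie in $\calc$.
\item\label{inh:prod} If $G_1,G_2\in\calc$, then $G_1\times G_2\in\calc$.
\item\label{inh:fin} A group with a finite index subgroup in $\calc$ lies in
$\calc$.
\item\label{inh:colim} The colimit of a directed system of groups in $\calc$,
with arbitrary structure maps, lies in $\calc$.
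\item\label{inh:ext} Let $p\colon G\to Q$ be a surjective homomorphism. If $Q$,
$\ker p$ and $p^{-1}(Z)$ lie in $\calc$ for every infinite cyclic subgroup
$Z\leq Q$, then $G\in\calc$.
\item\label{inh:free} The free product of any family of groups in $\calc$ lies
in $\calc$.
\end{enumerate}
\end{prop}

\begin{proof}
For \eqref{inh:Z} see \cite[Example~2.18]{We}, for
\eqref{inh:prod}--\eqref{inh:colim} see \cite[Proposition~2.17]{We}, and for
\eqref{inh:ext} and the case of two factors in \eqref{inh:free} see
\cite[Proposition~2.22]{We}. Induction and \eqref{inh:colim} extend
\eqref{inh:free} to any number of factors.

As \eqref{inh:free} is a special case of Theorem~\ref{main}, we recall why it
holds for two factors. The map $G_1*G_2\to G_1\times G_2$ is injective on each
conjugate of $G_1$ or $G_2$. By the Kurosh subgroup theorem, its kernel and the
preimages of infinite cyclic subgroups are therefore free. Free groups lie in
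$\calc$ \cite[Example~2.21]{We}, so \eqref{inh:prod} and \eqref{inh:ext} apply.
\end{proof}

\section{Some special semidirect products}

\begin{definition}
Let $K$ be a group. For a set $S$, let $K^{*S}$ be the free product of copies
$K_s=\{k_s\mid k\in K\}$ of $K$ indexed by $s\in S$; it is trivial if $S$ is
empty. If a group $Q$ acts on $S$, set
\[
W_K(Q,S):=K^{*S}\rtimes Q,\qquad\text{where } qk_sq^{-1}=k_{qs}.
\]
The stabilizer of $s$ in $Q$ is denoted by $Q_s$.
\end{definition}

The following standard presentation will be used twice, first for an infinite
cyclic group $Q$ and then for a transitive action. In the case of graph products
it goes back at least to \cite[proof of Theorem~4.1]{HR}; see also
\cite[Lemma~2.9]{GR}.

\begin{lemma}\label{pres}
If $T\subseteq S$ contains exactly one point of each $Q$-orbit, then
\[
W_K(Q,S)\cong \bigl(Q*K^{*T}\bigr)\big/\ncl{[Q_t,K_t]\ :\ t\in T}.
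\]
\end{lemma}

\begin{proof}
Call the right-hand side $P$. Its relations hold in $W_K(Q,S)$, so the
inclusions of $Q$ and $K^{*T}$ induce a homomorphism
$\alpha\colon P\to W_K(Q,S)$. Conversely, define $\beta\colon K^{*S}\to P$ on
the free factors by
\[
\beta(k_{qt}):=qk_tq^{-1}\qquad(q\in Q,\ t\in T,\ k\in K).
\]
This is well defined, because the point $qt$ determines $t$ and the coset
$qQ_t$, and $Q_t$ centralizes $K_t$ in $P$. Since
$\beta(k_{rs})=r\beta(k_s)r^{-1}$ for all $r\in Q$ and $s\in S$, we can extend
$\beta$ to $W_K(Q,S)$ by $\beta(r):=r$. Both $\alpha\beta$ and $\beta\alpha$ fix
the generators, so they are the identity.
\end{proof}

\begin{lemma}\label{key}
If $K,Q\in\calc$, then $W_K(Q,S)\in\calc$ for every $Q$-set $S$.
\end{lemma}

\begin{proof}
The projection $W_K(Q,S)\to Q$ has kernel $K^{*S}$, which lies in $\calc$ by
Proposition~\ref{inh}\eqref{inh:free}, and the preimage of a subgroup $Z\leq Q$
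is $W_K(Z,S)$. By Proposition~\ref{inh}\eqref{inh:ext} we may thus assume
$Q=\IZ$. The group $W_K(\IZ,S)$ is the directed union of its subgroups
$W_K(\IZ,S')$, where $S'\subseteq S$ runs through the finite unions of orbits.
By Proposition~\ref{inh}\eqref{inh:colim} we may thus assume that $S$ has
finitely many orbits.

Let $A$ be the union of the finite orbits, and let $m\geq1$ be a common multiple
of their lengths. Then $m\IZ$ fixes $A$ pointwise. It acts freely on
$S\setminus A$, since a subgroup of infinite index in $\IZ$ is trivial. Choose a
set $B$ of representatives for the $m\IZ$-orbits in $S\setminus A$, and apply
Lemma~\ref{pres} to $m\IZ$ with $T=A\sqcup B$. The relations coming from $A$ say
that $m\IZ$ commutes with $K^{*A}$, and those coming from $B$ are trivial. Hence
\[
W_K(m\IZ,S)\cong\bigl(m\IZ\times K^{*A}\bigr)*K^{*B}.
\]
This group lies in $\calc$ by parts \eqref{inh:Z}, \eqref{inh:prod} and
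\eqref{inh:free} of Proposition~\ref{inh}. It has index $m$ in $W_K(\IZ,S)$, so
$W_K(\IZ,S)\in\calc$ by Proposition~\ref{inh}\eqref{inh:fin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each defining relation of $\Gamma\mathfrak G$ involves at most two vertices, so
$\Gamma\mathfrak G$ is the directed colimit of the graph products over the
finite full subgraphs of $\Gamma$. By Proposition~\ref{inh}\eqref{inh:colim} we
may take $\Gamma$ to be finite. We induct on the number of vertices, the empty
graph giving the trivial group.

Choose a vertex $v$ and let $Q$ be the graph product over the full subgraph on
the other vertices. By induction $Q\in\calc$. Let $H\leq Q$ be generated by the
images of the groups $G_u$ with $u$ adjacent to $v$. The relations of
$\Gamma\mathfrak G$ coming from the edges at $v$ say exactly that $G_v$ commutes
with $H$. Therefore
\[
\Gamma\mathfrak G\cong(Q*G_v)\big/\ncl{[H,G_v]}\cong W_{G_v}(Q,Q/H),
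\]
where the second isomorphism is Lemma~\ref{pres} with $S=Q/H$ and $T=\{H\}$.
This group lies in $\calc$ by Lemma~\ref{key}.
\end{proof}

\begin{rem}
The definition of $\calc$ entered only through Proposition~\ref{inh}. So every
isomorphism-closed class of groups with those six properties is closed under
graph products. One example is the class of groups satisfying the A-theoretic
Farrell-Jones conjecture with coefficients and finite wreath products
\cite[Theorem~1.1]{ELPUW}. Nothing was required of the subgroup $H$ either:
Lemmas~\ref{pres} and~\ref{key} show that any such class contains the amalgam
$Q*_H(H\times K)$ for every $H\leq Q$ as soon as it contains $Q$ and $K$.
\end{rem}

\end{document}
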